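\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}
\def\P{\mathbb{P}}\def\Hip{\mathbb{H}}\def\O{\mathcal{O}}
\def\cP{\mathcal{P}}\def\cT{\mathcal{T}}\def\cK{\mathcal{K}}
\def\cQ{\mathcal{Q}}\def\cB{\mathcal{B}}\def\cA{\mathcal{A}}
\def\tP{\P_{\widetilde\Sigma}}\def\tS{\widetilde S}
\def\tM{\widetilde M}\def\tO{\widetilde\Omega}
\DeclareMathOperator{\str}{str}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Fil}{Fil}
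\def\prim{\mathrm{prim}}

\begin{document}

\begin{center}
{\LARGE\bf Matrix factorizations and periods of arbitrary\\[2mm]
cycles in subvarieties of toric varieties}
\footnote{Math. classification: 14C25, 14C30, 14M25, 13D02.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, in the Jacobian ring, the class of every middle-dimensional algebraic cycle on a quasi-smooth intersection of $\Q$-ample divisors of a projective simplicial toric variety. This removes from a theorem of Villaflor Loyola the hypotheses that the cycle be a complete intersection, that the variety be non-degenerate, and that the degrees be Cartier. The underlying period formula holds for a smooth hypersurface of any odd-dimensional projective orbifold, with no positivity assumption. Replacing the Jacobian ring by an explicit complex of polynomials, we also give a closed formula for the class of a cycle of any dimension on an arbitrary, possibly singular, closed subscheme of the toric variety.
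\end{abstract}

\section{Introduction}
\label{intro}

Griffiths' description of the cohomology of a hypersurface by its Jacobian ring turns many questions of Hodge theory into linear algebra. To apply it to a given algebraic cycle, for instance to find the tangent space of its Hodge locus, one must know which polynomial represents the cycle or, equivalently, what its periods are. This was worked out for linear cycles in Fermat varieties in \cite{MV}, and for complete intersection cycles in smooth hypersurfaces of projective space in \cite{V22}. Villaflor Loyola \cite[Theorem 1.1]{V24} then passed to simplicial toric varieties. He assumes that both the variety and the cycle are complete intersections of ample Cartier divisors, and that the variety is non-degenerate. Recently Favero and Kelly \cite{FK} treated all coherent sheaves, hence all cycles, on a smooth hypersurface of projective space. Their answer is the Kapustin--Li supertrace \cite{KL,PV} of a matrix factorization. It is a formula for an isolated singularity, and this feature is lost in higher codimension or higher Picard rank. In this article we treat all cycles in the toric setting, and then remove the hypotheses on the variety that contains them.

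Let $\P_\Sigma$ be a projective simplicial toric variety of dimension $m\ge2$, with Cox ring $S=\C[x_1,\ldots,x_r]$ and invariant divisors $D_1,\ldots,D_r$. Let $X=\{f_1=\cdots=f_s=0\}$, where $f_j\in S$ is non-zero of degree $\beta_j\in\Cl(\P_\Sigma)$. Put
$$
F:=y_1f_1+\cdots+y_sf_s\in\tS:=S[y_1,\ldots,y_s],
$$
and write also $x_{r+j}:=y_j$. Let $Z\subseteq X$ be any closed subscheme of pure codimension $k$ in $\P_\Sigma$. A \emph{factorization resolving $Z$} is a finite complex $(E,\delta_0)$ of graded free $S$-modules whose sheaves resolve $\O_Z$, together with a homogeneous matrix over $\tS$
$$
\delta=\delta_0+\delta_1+\delta_2+\cdots,\qquad \delta^2=F\cdot\mathrm{Id},
$$
where $\delta_j$ has degree $j$ in $y$ and raises the homological degree by $2j-1$. Every graded free resolution of $S/I_Z$ extends to one, by solving linear equations (Proposition \ref{propexist}). We write $E=\bigoplus_\nu S(\gamma_\nu)$, with the $\nu$-th summand in homological degree $|\nu|$. The supertrace $\str$ is the trace on the even part minus the trace on the odd part.

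Suppose first that $X$ is a quasi-smooth intersection of even dimension $n=m-s$, that the $\beta_j$ are $\Q$-ample, and that $k=\frac{m+s}{2}$, so that $\dim Z=\frac n2$. By the Cayley trick $\tS$ is the Cox ring of a toric variety $\tP$ of dimension $2k-1$. (If $s=1$ we set $y_1=1$ here, and $\tP=\P_\Sigma$.) Let $\rho_i$ be its primitive ray generators, $\beta_0$ its anti-canonical class, $\beta=\sum b_iD_i$ the degree of $F$, and $R(F)=\tS/J(F)$ the Jacobian ring. There is an isomorphism
$$
P\in R(F)^{k\beta-\beta_0}\longmapsto\omega_P\in H^{\frac n2,\frac n2}(X)_\prim
$$
induced by the residue of $P\Omega/F^k$ (see \S\ref{sec7}). Here $\Omega$ is the first of the two polynomial forms
$$
\Omega:=\sum_{|I|=2k-1}\det(\rho_I)\,\widehat{x_I}\,dx_I,\qquad
\tO:=\frac{dF}{F}\wedge\Omega=\sum_{|I|=2k}\det(\widetilde\rho_I)\,\widehat{x_I}\,dx_I,
$$
where $\widehat{x_I}=\prod_{i\notin I}x_i$ and $\widetilde\rho_i=(b_i,\rho_i)$. We call \emph{frame} a tuple $v_1,\ldots,v_{2k}$ of homogeneous derivations of $\tS$, whose degrees are rational multiples of $\beta$, such that $v_1(F),\ldots,v_{2k}(F)$ have no common zero in $\tP$. Frames always exist (Lemma \ref{lemframe}). Our main result is the following.

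\begin{thm}
\label{mainthm}
In the above context, let $\delta$ be any factorization resolving $Z$ and let $v_1,\ldots,v_{2k}$ be any frame. Then
$$
[Z]=\alpha|_X+\omega_{P_Z},
$$
where $\alpha\in H^n(\P_\Sigma,\Q)$ is the only class with $\alpha\cdot\beta_1\cdots\beta_s=\frac1{k!}\sum_\nu(-1)^{|\nu|}\gamma_\nu^k$, and $P_Z$ is the only element of $R(F)^{k\beta-\beta_0}$ such that
\begin{equation}
\label{eqmain}
\tO(v_1,\ldots,v_{2k})\cdot P_Z\equiv\frac{(-1)^k(k-1)!}{(2\pi i)^{k-1}}\,\str\big(v_1(\delta)\cdots v_{2k}(\delta)\big)
\end{equation}
modulo the ideal $\langle v_1(F),\ldots,v_{2k}(F)\rangle$.
\end{thm}

Up to normalization, the frame $x_i\frac{\partial}{\partial x_i}$ and a Koszul factorization give the formula of \cite{V24}, while the frame $\frac{\partial}{\partial x_i}$ of projective space gives that of \cite{FK}. In general neither frame is available, and the formula of \cite{V24} does not remain true for degenerate $X$. See Corollary \ref{corcases} and the remarks after it.

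Theorem \ref{mainthm} rests on a computation of periods in which neither the torus action nor ampleness plays any role. The data in the next statement exist for every $Z$. They are defined, together with the global residue $\Res$, in \S\ref{sec2} and \S\ref{sec6}.

\begin{thm}
\label{thm2}
Let $\cP$ be a projective orbifold of dimension $2k-1\ge3$, let $L$ be any line bundle, and let $F\in H^0(L)$ define a smooth hypersurface $Y$. Let $Z\subseteq Y$ have pure dimension $k-1$ and let $\delta$ be a factorization resolving $Z$. Let $q_1,\ldots,q_{2k}$ be sections of line bundles without common zeros, with homotopies $\lambda_j$, so that $\delta\lambda_j+\lambda_j\delta=q_j$. Then for every $\eta\in H^0(K_\cP\otimes L^k)$
$$
\int_Z\res\frac{\eta}{F^k}=\frac{(-2\pi i)^{k-1}}{(k-1)!}\,
\Res\left\{\frac{\eta\cdot\str(\lambda_1\cdots\lambda_{2k})}{q_1\cdots q_{2k}}\right\}.
$$
\end{thm}

If $X$ is singular, is not a complete intersection, or has non-ample degrees, the Jacobian ring no longer describes its cohomology. We replace it as follows. Give $y_j$ the degree $-\beta_j$. Let $A\subseteq\tS$ be the subring of degree zero, and $\tM\subseteq\Z^{r+s}$ the lattice of exponents of the Laurent monomials of degree zero. Define
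$$
B:=\big(A[t_1,\ldots,t_{r+s}]/\mathfrak a\big)\otimes{\textstyle\bigwedge}\,\tM_\C,
$$
where $\mathfrak a$ is generated by the $x^at_i$ with $x^a\in A$ and $a_i>0$, and by the $t_{i_1}\cdots t_{i_l}$ with $D_{i_1}\cap\cdots\cap D_{i_l}=\varnothing$ in $\P_\Sigma$. We place $A$, $\tM$ and the $t_i$ in cohomological degrees $0$, $1$ and $2$. Two odd derivations of $B$ are given by
$$
d'x^a=x^a\otimes a,\quad d'a=d't_i=0,\qquad\qquad d''a=\sum_ia_it_i,\quad d''x^a=d''t_i=0 .
$$
Choose $c_\nu\in\Z^r\subseteq\Z^{r+s}$ with $\gamma_\nu=\sum_ic_{\nu i}D_i$, and let $\mu$ be the diagonal matrix with entries $\sum_ic_{\nu i}t_i$. Let $\nabla\delta$ be obtained from $\delta$ by replacing each monomial $x^a$ of the entry $(\nu,\nu')$ with $x^a\otimes(a-c_\nu+c_{\nu'})$. We set
\begin{equation}
\label{eqch}
\ch_k(\delta):=\text{the component of degree $2k$ of }\ \str\exp(\mu-\nabla\delta),
\end{equation}
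which is an element of $B$.

\begin{thm}
\label{thm3}
Let $X\subseteq\P_\Sigma$ be defined by any non-zero equations $f_1,\ldots,f_s$ of nef degrees. Let $Z\subseteq X$ have any pure codimension $k$ in $\P_\Sigma$, and let $\delta$ be a factorization resolving $Z$.
\begin{itemize}
\item[(a)] There are canonical isomorphisms $H^l(B,\,d'+d''-d'F\wedge)\simeq H_{2m-l}(X,\C)$. The element $\ch_k(\delta)$ is a cocycle, and its class is $(2\pi i)^k[Z]$.
\item[(b)] Let $B_k\subseteq B$ be spanned by the monomials whose exterior degree plus $t$-degree minus $y$-degree equals $k$. It is finite dimensional in each cohomological degree. If $X$ is a quasi-smooth intersection, then $H^l(B_k,\,d''-d'F\wedge)\simeq H^{k-s,l-k-s}(X)$, and $\ch_k(\delta)\in B_k$ again represents $(2\pi i)^k[Z]$.
\end{itemize}
\end{thm}

Any equation can be replaced by its products with the monomials of a sufficiently ample Cartier degree. So part (a) puts no restriction on $X$, and applies to every cycle on every projective variety. Part (b) covers, for example, the semiample Calabi--Yau intersections of mirror symmetry.

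Several of our tools are borrowed. The twisted de Rham complex is that of Dwork cohomology \cite{AS,DMSS}. Chern--Weil forms of matrix factorizations are a variant of Quillen's superconnection forms \cite{Qu}, see \cite{BW,CKK}. A topological Chern character for matrix factorizations was constructed by Shoemaker \cite{Sh}. The complexes $B_k$ are modelled on the Koszul complex of Borisov and Mavlyutov \cite{BM}. Supertraces of arbitrary homotopies appear, for isolated singularities, in the work of Murfet \cite{Mu}. The idea of comparing classes in the top cohomology of a line bundle comes from \cite{CG,FK}.

The plan is the following. Factorizations are constructed in \S\ref{sec2}. In \S\ref{sec3} we recall the twisted de Rham complex, and in \S\ref{sec4} we identify in it the Chern form of a factorization. In \S\ref{sec5} we show that $B$ is a model of this complex. In \S\ref{sec6} we reduce periods to global residues. In \S\ref{sec7} we adapt the results of Batyrev--Cox and Mavlyutov to $\Q$-ample degrees. The three theorems are proved in \S\ref{sec8}.

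\bigskip

\noindent\textbf{Conventions and notations.}
\begin{itemize}
\item A \emph{projective orbifold} $\cP$ is a connected quotient $[U/G]$ of a smooth complex variety by a proper action of a linear algebraic group, with projective coarse space. We regard $\P_\Sigma$ as an orbifold through Cox's construction. Thus every $\O(\gamma)$ is a line bundle, and ``quasi-smooth intersection'' means that $df_1\wedge\cdots\wedge df_s$ vanishes nowhere on $X$.
\item Subschemes, forms and integrals are taken in the orbifold sense. The class $[Z]$ is the topological one. Each component counts with its multiplicity divided by the order of its generic stabilizer.
\item Sheaves are analytic, and GAGA is used without mention. Local computations take place in uniformizing charts. Cohomology has complex coefficients unless stated otherwise. Primitive cohomology is the kernel of the Gysin map to the ambient space.
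\item Odd forms anticommute with odd endomorphisms, and brackets are supercommutators. The residue of $\frac{df}f\wedge\alpha$ is $\alpha|_{\{f=0\}}$.
\item We write $a\doteq b$ if $a=c\cdot b$ for a non-zero constant $c$ that depends only on $k$. These constants collect signs, factorials and powers of $2\pi i$. They are the same for all varieties, and in \S\ref{sec8} we evaluate them on a quadric.
\end{itemize}

\section{Factorizations}
\label{sec2}

In this section and the next two, $\cP$ is a projective orbifold of dimension $m$, and $X$ is the common zero locus of non-zero sections $f_j$ of line bundles $L_1,\ldots,L_s$. Let $p:T\to\cP$ be the total space of $\bigoplus L_j^{-1}$, with local fibre coordinates $y_j$. Then $F=\sum y_jf_j$ is a function on $T$. The \emph{weight} of a form on $T$ is its degree in the $y_j$ and $dy_j$. When $s=1$ we do not distinguish between the section and the function $F$.

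\begin{dfn}
A \emph{factorization} is a graded vector bundle $E=E_0\oplus\cdots\oplus E_N$ on $\cP$ with an endomorphism $\delta=\sum_{j\ge0}\delta_j$ of $p^*E$, such that $\delta_j$ has weight $j$, it maps $p^*E_i$ to $p^*E_{i+2j-1}$, and $\delta^2=F$. It \emph{resolves} a coherent sheaf $\mathcal G$ if $(E,\delta_0)$ is a resolution of $\mathcal G$. It resolves $Z$ if it resolves $\O_Z$.
\end{dfn}

Since $[\delta_0,\delta_1]=F$, the complex $(E,\delta_0)$ is exact outside $X$. The first case below is the construction of higher homotopies due to Shamash and Eisenbud \cite[\S7]{Ei}.

\begin{prop}
\label{propexist}
Every coherent $\O_X$-module $\mathcal G$ is resolved by a factorization in the following cases.
\begin{itemize}
\item[(a)] $\cP=\P_\Sigma$. One may take for $(E,\delta_0)$ any finite graded free $S$-resolution of a graded $S/\langle f_1,\ldots,f_s\rangle$-module $\mathsf M$ representing $\mathcal G$.
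\item[(b)] $s=1$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Suppose that $(\delta_0+\cdots+\delta_{j-1})^2-F$ has no terms of weight less than $j$. It commutes with $\delta_0+\cdots+\delta_{j-1}$, so its term $o_j$ of weight $j$ commutes with $\delta_0$. Thus $o_j$ defines a class in $\mathrm{Ext}_S^{2-2j}(\mathsf M,\mathsf M)\otimes\C[y]$. For $j=1$ this class is multiplication by $-F$, which is zero. For $j>1$ the group vanishes. Hence $o_j=-[\delta_0,\delta_j]$ for some homogeneous $\delta_j$. The process stops because $E$ has finite length.

(b) Consider the dg algebra $\Lambda=[L_1^{-1}\xrightarrow{f_1}\O]$. Every coherent sheaf on $\cP$ is a quotient of a vector bundle. Start with a surjection $\Lambda\otimes V_0\to\mathcal G$, and successively adjoin $\Lambda\otimes V_i$, where the vector bundle $V_i$ is placed in degree $i$ and surjects onto the cycles of degree $i-1$ of the augmented complex. This gives a locally free resolution $E$ of $\mathcal G$ which is a dg $\Lambda$-module. Divide it by the acyclic submodule $E_{>m}\oplus\delta_0E_{m+1}$. The quotient is locally free by the syzygy theorem, and the action of $L_1^{-1}$ defines $\delta_1$. Take $\delta_j=0$ for $j>1$.
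\end{proof}

\begin{rmk}
\label{rmkKoszul}
Suppose $Z=\{g_1=\cdots=g_k=0\}\subseteq\P_\Sigma$ has codimension $k$ and $F=\sum g_ih_i$. The \emph{Koszul factorization} $\delta=\sum_i(g_i\iota_i+h_ie_i)$ resolves $Z$. It acts on the exterior algebra on $e_1,\ldots,e_k$, and $\iota_i$ is the contraction dual to $e_i$. A product of fewer than $2k$ of the operators $\iota_i,e_i$ has supertrace zero, and $\str(\iota_1e_1\cdots\iota_ke_k)=1$. Hence, for any derivations $v_j$,
$$
\str\big(v_1(\delta)\cdots v_{2k}(\delta)\big)=(dg_1\wedge dh_1\wedge\cdots\wedge dg_k\wedge dh_k)(v_1,\ldots,v_{2k}).
$$
\end{rmk}

\section{Twisted de Rham complex}
\label{sec3}

In this section we recall how the function $F$ encodes the homology of $X$ \cite{AS,DMSS}. We include a proof, because we need the explicit maps.

Let $\cT$ be the sheaf on $\cP$ of holomorphic forms on $T$ that are polynomial along the fibres, with differential $D:=d-dF\wedge$. Let $\cT^a(j)$ be its subsheaf of $a$-forms of weight $j$. The subcomplexes $\Fil^k\cT:=\bigoplus_{a-j\ge k}\cT^a(j)$ have graded pieces
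$$
\cK_k:\qquad \Omega^k_\cP\xrightarrow{-dF}\cT^{k+1}(1)\xrightarrow{-dF}\cT^{k+2}(2)\longrightarrow\cdots,
$$
where each term is placed in its degree as a form.

\begin{prop}
\label{propdwork}
\begin{itemize}
\item[(a)] There is an isomorphism $\cT\simeq R\Gamma_X\C$ in the derived category, under which the restriction $\cT\to\Omega^\bullet_\cP$ to the zero section is the natural map $R\Gamma_X\C\to\C$. Hence $\Hip^l(\cT)=H^l_X(\cP)=H_{2m-l}(X)$.
\item[(b)] Suppose $df_1\wedge\cdots\wedge df_s$ vanishes nowhere on $X$. The only cohomology sheaf of $\cK_k$ is $\Omega_X^{k-s}\wedge\bigwedge_j(df_j\wedge dy_j)$. Under Poincar\'e duality, $\Hip^l(\Fil^k\cT)$ maps isomorphically onto the step $k-s$ of the Hodge filtration of $H^{l-2s}(X)$, and $\Hip^l(\cK_k)=H^{k-s,l-k-s}(X)$.
\item[(c)] Suppose moreover that $s=1$ and $m=2k-1$. A section $\eta$ of $K_\cP\otimes L_1^k$ defines the section $\widehat\eta=y^{k-1}dy\wedge\eta$ of $\cT^{2k}(k)$, and $[\widehat\eta]\doteq\res(\eta/f_1^k)$.
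\end{itemize}
\end{prop}

\begin{proof}
(a) Suppose first that $s=1$. Let $\mathcal C:=\Omega_\cP^\bullet\oplus\Omega_\cP^\bullet[1/f]\cdot\varepsilon$ be the dg $\Omega_\cP^\bullet$-module in which $\varepsilon$ has degree one, $D1=-\varepsilon$ and $D\varepsilon=0$. Define an $\Omega^\bullet_\cP$-linear map $\cT\to\mathcal C$ by
\begin{equation}
\label{eqlaplace}
1\mapsto1,\qquad y^{a+1}\mapsto0,\qquad y^ady\mapsto\frac{a!}{f^{a+1}}\,\varepsilon\qquad(a\ge0).
\end{equation}
It does not depend on the local trivialization. It commutes with $D$, because
$$
Dy^a=(ay^{a-1}-fy^a)dy-y^{a+1}df,\qquad D(y^ady)=-df\wedge y^{a+1}dy .
$$
Filter both sides by the ideals $\Omega_\cP^{\ge i}$. The graded maps are $\Omega^i_\cP$ tensored with
$$
\big[\O[y]\xrightarrow{\partial_y-f}\O[y]\,dy\big]\longrightarrow\big[\O\to\O[1/f]\big].
$$
Both differentials are injective. The first cokernel has generators $u_a=y^ady/a!$ and relations $fu_0=0$, $fu_a=u_{a-1}$. So it maps isomorphically onto $\O[1/f]/\O$, and we have a quasi-isomorphism of bounded complexes of flat $\O$-modules.

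For general $s$, the complex $\cT$ is the tensor product over $\Omega_\cP^\bullet$ of the complexes of the single sections $f_j$. By flatness, the product of the maps \eqref{eqlaplace} is a quasi-isomorphism to the total complex of
$$
\Omega_\cP^\bullet\to\bigoplus_j\Omega_\cP^\bullet[1/f_j]\to\bigoplus_{i<j}\Omega_\cP^\bullet[1/f_if_j]\to\cdots .
$$
By Grothendieck's comparison theorem \cite{Gro}, $\Omega_\cP^\bullet[1/g]$ is the derived direct image of the constant sheaf of $\{g\ne0\}$. Hence this total complex is $R\Gamma_X\C$, and its projection to $\Omega_\cP^\bullet$ is the natural map.

(b) Complete the $f_j$ to local coordinates. Since $dF=\sum(y_jdf_j+f_jdy_j)$, the complex $\bigoplus_k\cK_k$ is a sum of Koszul complexes of the regular sequence $y_1,f_1,\ldots,y_s,f_s$. This gives its cohomology sheaves.

Let $\mathcal H$ be the cokernel of the last map of $\O\to\bigoplus\O[1/f_j]\to\cdots\to\O[1/f_1\cdots f_s]$. The total complex above projects quasi-isomorphically onto $(\Omega_\cP^\bullet\otimes\mathcal H)[-s]$. Let $\Fil^k$ of the latter be spanned by the $\alpha/\prod f_j^{a_j+1}$ with $\deg\alpha-\sum a_j\ge k$. Then the map from $\cT$ is filtered. Locally $\Omega_\cP^\bullet\otimes\mathcal H$ is the product of $\Omega_X^\bullet$ and of the complexes $f_j^{-1}\C[f_j^{-1}]\to f_j^{-1}\C[f_j^{-1}]df_j$. Therefore
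$$
\Omega_X^\bullet[-2s]\to(\Omega_\cP^\bullet\otimes\mathcal H)[-s],\qquad
\alpha\mapsto\alpha\wedge\frac{df_1}{f_1}\wedge\cdots\wedge\frac{df_s}{f_s},
$$
is a filtered quasi-isomorphism, with $\Omega_X^{\ge k-s}$ corresponding to $\Fil^k$. It induces $\pm(2\pi i)^s$ times the Thom isomorphism. Now $\alpha\wedge\bigwedge_j(df_j\wedge dy_j)$ has, up to sign, the same image as $\alpha$. So the map from $\cT$ is also a filtered quasi-isomorphism, and Hodge theory on $X$ gives the rest.

(c) The map \eqref{eqlaplace} sends $\widehat\eta$ to $\pm(k-1)!\,(\eta/f^k)\,\varepsilon$. Up to sign, $(\eta/f^k)\,\varepsilon$ represents the image of $\eta/f^k$ under $H^{2k-1}(\cP\setminus X)\to H_X^{2k}(\cP)$, which is $2\pi i$ times the residue.
\end{proof}

\section{Chern forms}
\label{sec4}

In this section we attach a cocycle of $\cT$ to a factorization and identify its class.

A finite complex $E$ of vector bundles that is exact outside $X$ has a localized Chern character $\ch^X(E)\in H^{2\bullet}_X(\cP)$. It is compatible with pull-backs and with enlarging $X$. We use the following classical properties \cite{AH,BFM,Iv,Su}.
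\begin{itemize}
\item[(L1)] If a graded connection $\nabla$ on $E$ commutes with the differential outside a compact neighbourhood $W$ of $X$, then $\str\exp(-\nabla^2/2\pi i)$ is supported in $W$ and represents the image of $\ch^X(E)$ in $H^{2\bullet}_W(\cP)$.
\item[(L2)] If $E$ resolves $\O_Z$, with $Z\subseteq X$ of pure codimension $k$ in $\cP$, then $\ch_k^X(E)=[Z]$ in $H_{2m-2k}(X)$.
\item[(L3)] If $X$ is smooth with normal bundle $N$ and $E$ resolves an $\O_X$-module $\mathcal G$, then $\ch^X(E)$ is Poincar\'e dual to $\ch(\mathcal G)\,\mathrm{td}(N)^{-1}$.
\end{itemize}
The references deal with manifolds. For $\cP=[U/G]$ one pulls back to the manifold $(U\times V)/G$, where $V$ is an open subset of a representation, with free action and complement of high codimension. This does not change cohomology in any given range of degrees \cite{EG}.

Let $\cA^{0,\bullet}$ be the Dolbeault complex of $\cP$. Then $\cT^\infty:=\cT\otimes_\O\cA^{0,\bullet}$ is a filtered fine resolution of $\cT$. Let $\nabla$ be a connection on $p^*E$ that preserves the parity and whose local matrices have entries in $\cT^\infty$. Put
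$$
\Theta:=F-(\nabla+\delta)^2=-\nabla^2-[\nabla,\delta],
$$
and let $\ch_k(\nabla,\delta)$ be the component of degree $2k$ of $\str e^\Theta$. The Bianchi identity reads
\begin{equation}
\label{eqbianchi}
[\nabla+\delta,\Theta]=dF,
\end{equation}
and gives $D\str e^\Theta=0$. For a family $\nabla_u=\nabla+u\,\xi$ we have $\frac{d}{du}\Theta_u=-[\nabla_u+\delta,\xi]$, and so
\begin{equation}
\label{eqtransg}
\frac d{du}\str e^{\Theta_u}=-D\str(\xi\,e^{\Theta_u}).
\end{equation}
Thus the class of $\ch_k(\nabla,\delta)$ does not depend on $\nabla$.

\begin{thm}
\label{thmchern}
The class of $\ch_k(\nabla,\delta)$ in $\Hip^{2k}(\cT)=H_X^{2k}(\cP)$ is $(2\pi i)^k\ch_k^X(E,\delta_0)$.
\end{thm}

\begin{proof}
Over $\cP\setminus X$ choose a smooth graded subbundle $E'$ complementary to $\ker\delta_0=\operatorname{im}\delta_0$. Consider
$$
p^*E'\oplus p^*E'\to p^*E,\qquad(e,e')\mapsto e+\delta e'.
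$$
Its part of weight zero is an isomorphism. Composing with the inverse of that part gives the identity plus an operator that strictly raises the homological degree. So the map is invertible, with inverse polynomial in $y$. In this presentation $\delta(e,e')=(Fe',e)$, and the two summands have opposite parities.

Use the same graded connection of $E'$ on both summands. Then $\Theta$ is triangular with equal diagonal blocks, and so $\str e^\Theta=0$. Along the zero section this connection is graded and commutes with $\delta_0$.

Let $W$ be a compact regular neighbourhood of $X$, so that $H_X^\bullet(\cP)\to H_W^\bullet(\cP)$ is an isomorphism. With a cut-off function supported in $W$, glue our connection to the pull-back of a graded connection of $E$. For the resulting $\nabla$, the form $\ch_k(\nabla,\delta)$ is supported in $W$. It therefore defines a class in $\Hip_W^{2k}(\cT)=\Hip^{2k}(\cT)=H_X^{2k}(\cP)$. By Proposition \ref{propdwork} (a), the image of this class in $H^{2k}_W(\cP)$ is obtained by restricting to the zero section. There $[\nabla,\delta_0]$ lowers the homological degree and $\nabla^2$ preserves it, so $\str e^\Theta$ restricts to $\str\exp(-\nabla^2)$. We conclude by (L1).
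\end{proof}

\begin{rmk}
\label{rmkw}
Give the \emph{charge} $2j-a+b-c$ to the sections of $\cT^a(j)\otimes\cA^{0,b}\otimes\mathcal Hom(E_\bullet,E_{\bullet+c})$. Then $\delta$, $\bar\partial$ and $dF$ have charge $1$. Let $\nabla$ be the pull-back of the Chern connection of Hermitian metrics on the $E_i$. Then $\Theta$ has charge $0$, and so
$$
\ch_k(\nabla,\delta)\in\Gamma\Big(\bigoplus_j\cT^{k+j}(j)\otimes\cA^{0,k-j}\Big).
$$
This form lies in $\Fil^k\cT^\infty$ and is also a cocycle of $(\cK_k\otimes\cA^{0,\bullet},\bar\partial-dF)$. In the situation of Proposition \ref{propdwork} (b), it represents in $\Hip^{2k}(\cK_k)$ the corresponding Hodge component of $(2\pi i)^k\ch_k^X(E,\delta_0)$. The part of charge $1$ of \eqref{eqbianchi} is
\begin{equation}
\label{eqbianchi2}
\bar\partial\Theta+[\delta,\Theta]=dF.
\end{equation}
\end{rmk}

\section{Toric logarithmic forms}
\label{sec5}

In this section $\cP=\P_\Sigma$. We replace smooth forms by logarithmic ones, which makes everything polynomial. For $\sigma\in\Sigma$ let $V(\sigma)$ be the suborbifold defined by the variables of the rays of $\sigma$.

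\begin{lemma}
\label{lemvanish}
Let $\gamma\in\Cl(\P_\Sigma)$, not necessarily Cartier.
\begin{itemize}
\item[(a)] If $\gamma$ is nef, then $\O_{V(\sigma)}(\gamma)$ has no higher cohomology. A basis of its sections is given by the monomials of $S^\gamma$ that do not involve the variables of $\sigma$.
\item[(b)] If $\gamma$ is $\Q$-ample, then $H^i(\Omega^l(\gamma))=0$ for $i>0$ and all $l$, and $H^i(\O(-\gamma))=0$ for $i<m$.
\end{itemize}
\end{lemma}

\begin{proof}
For Cartier $\gamma$ these are the vanishing theorems of Demazure, Bott--Steenbrink--Danilov and Batyrev--Borisov \cite[Theorems 9.2.3, 9.3.1, 9.2.7]{CLS}, together with the fact that the polytope of $\gamma|_{V(\sigma)}$ is a face of the polytope of $\gamma$. In general, the \v Cech complexes of these sheaves for the toric affine covering are graded by the Laurent monomials $x^a$ of the given degree. The piece of $x^a$ depends only on which $a_i$ are positive, zero or negative. So it is isomorphic to the piece of $x^{Na}$, and we may take $N$ such that $N\gamma$ is Cartier.
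\end{proof}

The orbifold $T$ is toric, with character lattice $\tM$. We identify $a\in\tM$ with $d\log x^a$, and consider the sheaf of dg algebras
$$
\cB:=\big(\cT^0[t_1,\ldots,t_{r+s}]/\langle x_it_i\rangle\big)\otimes{\textstyle\bigwedge}\,\tM_\C,\qquad d=d'+d''.
$$
Here $\langle x_it_i\rangle$ is the sum over $i$ of $t_i$ times the ideal of $\{x_i=0\}$. The derivation $d'$ is the exterior derivative, and $d''$ is the $\cT^0$-linear derivation of \S\ref{intro}. The \emph{holomorphic degree} of a monomial is its exterior degree plus its $t$-degree. We define $D$ and $\Fil^k\cB$ as for $\cT$, using the holomorphic degree in place of $a$.

\begin{prop}
\label{propmodel}
\begin{itemize}
\item[(a)] The inclusion $(\cT,D)\to(\cB,D)$ is a filtered quasi-isomorphism.
\item[(b)] The section $\ch_k(\delta)$ of $\cB$ given by \eqref{eqch} is a cocycle, with the same class as $\ch_k(\nabla,\delta)$.
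\item[(c)] If the $\beta_j$ are nef, then $\Gamma(\cB)=B$ and the terms of $\cB$ have no higher cohomology.
\end{itemize}
\end{prop}

\begin{proof}
(a) Work in the chart of a maximal cone. There $t_i=0$ unless $x_i$ is one of the $m+s$ coordinates, and the $d\log x_i$ of these coordinates form a basis of $\tM_\C$. So $(\cB,d'')$ is the analytification of a tensor product of the complexes
$$
\C[x,t]/\langle xt\rangle\cdot d\log x\xrightarrow{\ t\ }\C[x,t]/\langle xt\rangle .
$$
The kernel is $\C[x]\,dx$ and the cokernel is $\C[x]$. Thus $(\cB,d'')$ resolves $\cT$, in each weight and each holomorphic degree. Since $d'-dF\wedge$ raises the holomorphic degree by one, $(\cB,D)$ is the total complex of a first quadrant double complex. The claim follows, both for $\cB$ and for its graded pieces.

(b) Smooth functions are flat over holomorphic ones \cite{Mal}. Hence $\cB^\infty:=\cB\otimes_\O\cA^{0,\bullet}$ is a resolution of $\cB$. It is a sheaf of dg algebras, and it receives compatible maps from $\cB$ and $\cT^\infty$. Formulas \eqref{eqbianchi} and \eqref{eqtransg} hold, degree by degree, for connections with matrices in $\cB^\infty$. So we may compute the class with any such connection.

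On $\O(\gamma_\nu)$ take the logarithmic connection for which the rational section $x^{c_\nu}$ is flat. A local generator in a toric chart is a monomial $x^c$ in the invertible variables. The connection form is $c-c_\nu\in\tM$, and its curvature in $\cB$ is $d''(c-c_\nu)=-\sum_ic_{\nu i}t_i$. Thus $\nabla^2=-\mu$. Moreover $[\nabla,\delta]$ is the matrix $\nabla\delta$ of \S\ref{intro}, so $\Theta=\mu-\nabla\delta$.

(c) Fix a monomial $t^e$ and a monomial $y^b$. The corresponding summand of $\cT^0[t]/\langle x_it_i\rangle$ is zero unless $b_je_{r+j}=0$ for all $j$ and the rays with $e_i>0$, $i\le r$, span a cone $\sigma$. In that case it is $\O_{V(\sigma)}(\sum b_j\beta_j)$. Apply Lemma \ref{lemvanish} (a).
\end{proof}

\section{Global residues}
\label{sec6}

In this section we keep the notation of Theorem \ref{thm2}. Thus $s=1$, $\dim\cP=2k-1$, the hypersurface $Y=\{F=0\}$ is smooth, and $\Hip^{2k}(\cK_k)=H^{k-1,k-1}(Y)$.

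Let $q_j\in H^0(N_j)$, $j=1,\ldots,2k$, have no common zero. We denote by $\{\theta/q_1\cdots q_{2k}\}$ the class of a top \v Cech cochain for the covering $U_j=\{q_j\ne0\}$. The map $\Res:H^{2k-1}(K_\cP)\to\C$ is integration over $\cP$ times a constant depending only on $k$. The constant is fixed by asking that $\Res\{\Omega/x_1\cdots x_{2k}\}=1$ on $\P^{2k-1}$, where $\Omega$ is the contraction of $dx_1\wedge\cdots\wedge dx_{2k}$ with the Euler field. On toric varieties this is the residue studied in \cite{Cox}.

\begin{dfn}
A \emph{homotopy} for $q\in H^0(N)$ is a global section $\lambda$ of
$$
\bigoplus_{j\in\Z}\mathcal Hom(E_\bullet,E_{\bullet+2j+1})\otimes L^j\otimes N
$$
such that $[\delta,\lambda]=q$.
\end{dfn}

The form $dF$ vanishes nowhere on the complement $T^\circ$ of the zero section. So locally on $\cP$ there is a vector field $v$ on $T^\circ$ of weight $-1$ with $v(F)=1$, and then $[\delta,v(\delta)]=1$ in a trivialization of $E$. By Serre vanishing, if $N$ is a high power of an ample line bundle of the coarse space, every $q\in H^0(N)$ has a homotopy. General sections $q_1,\ldots,q_{2k}$ of such an $N$ provide the data of Theorem \ref{thm2}.

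Let $\cT_\circ:=\cT[1/y]$ and $\cK_k^\circ:=\bigoplus_{j\ge-k}\cT_\circ^{k+j}(j)$, with differential $-dF$. This complex is exact, because $dF$ has no zeros on $T^\circ$. Its term of degree $0$ is $L^{-k}$. Setting $\cQ_k:=\cK_k^\circ/\cK_k$ and projecting onto that term, we get
$$
\Psi:\ H^{k-1,k-1}(Y)=\Hip^{2k}(\cK_k)\simeq\Hip^{2k-1}(\cQ_k)\longrightarrow H^{2k-1}(\cP,L^{-k}).
$$

\begin{prop}
\label{propdual}
For $\eta\in H^0(K_\cP\otimes L^k)$ and $\gamma\in H^{k-1,k-1}(Y)$ we have
$$
\int_Y\gamma\cup\res\frac\eta{F^k}\doteq\Res\big(\eta\cdot\Psi(\gamma)\big).
$$
\end{prop}

\begin{proof}
The wedge product pairs the term of degree $k+j$ of $\cK_k$ with the term of degree $k-j$ of $\cQ_k$, with values in $\cT_\circ^{2k}(0)=K_\cP$. Up to signs depending only on the degrees, it is a morphism of complexes $\cK_k\otimes\cQ_k\to K_\cP[-2k]$. It induces a pairing
$$
\Hip^{2k}(\cK_k)\times\Hip^{2k-1}(\cQ_k)\to H^{2k-1}(K_\cP).
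$$
The last term of $\cK_k$ pairs only with the first term of $\cQ_k$. So the value of the pairing on $([\widehat\eta],\gamma)$ is $\pm\eta\cdot\Psi(\gamma)$. By Proposition \ref{propdwork} (c), it remains to identify the pairing with the cup product of $Y$.

Both complexes consist of vector bundles and have $\Omega_Y^{k-1}$ as their only cohomology sheaf. Hence the adjoint morphism $\cQ_k\to\mathcal Hom(\cK_k,K_\cP[-2k])$ is determined in the derived category by a map of sheaves
\begin{equation}
\label{eqsheafmap}
\Omega_Y^{k-1}\to\mathcal Ext^1(\Omega_Y^{k-1},K_\cP)=\mathcal Hom(\Omega_Y^{k-1},K_Y).
\end{equation}
Write locally $F=yf$ and complete $f$ to coordinates $(f,z)$. Let $\alpha,\alpha'$ run over the $(k-1)$-forms of $\cP$ that involve only the $dz_i$. The two-term subcomplexes
$$
df\wedge\alpha\longmapsto-f\,dy\wedge df\wedge\alpha,\qquad\qquad
\frac{\alpha'}y\longmapsto-f\,\frac{dy}y\wedge\alpha'
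$$
are quasi-isomorphic to $\cK_k$ and $\cQ_k$ respectively. Both are the Koszul resolution of $\Omega_Y^{k-1}$, and the connecting map sends $\frac{dy}y\wedge\alpha$ to $\pm dy\wedge df\wedge\alpha$. The pairing between them is $\pm\frac{dy}y\wedge df\wedge\alpha\wedge\alpha'$. So \eqref{eqsheafmap} is the wedge product of $Y$, up to a sign depending only on $k$. By duality for the embedding $Y\subseteq\cP$, our pairing is then, up to such a sign, the cup product followed by the coboundary $H^{2k-2}(K_Y)\to H^{2k-1}(K_\cP)$. This coboundary preserves traces.
\end{proof}

To evaluate $\Psi$ on a cocycle, one takes a primitive of it in the \v Cech--Dolbeault complex of $\cK_k^\circ$ and keeps the component in $L^{-k}$. Primitives are supplied by the next lemma.

\begin{lemma}
\label{lemcech}
Let $\mathcal N$ be a complex of sheaves with contracting homotopies $H_j$ over $U_j$, and let $c$ be a global cocycle. There are signs $\epsilon_l$, depending only on $l$, such that $(\epsilon_lH_{j_0}\cdots H_{j_l}c)_{j_0<\cdots<j_l}$ is a primitive of $c$ in the total \v Cech complex.
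\end{lemma}

\begin{proof}
The differential of $\mathcal N$ sends $H_{j_0}\cdots H_{j_l}c$ to $\sum_a(-1)^aH_{j_0}\cdots\widehat{H_{j_a}}\cdots H_{j_l}c$. This is $c$ for $l=0$, and the \v Cech differential of the preceding term for $l>0$.
\end{proof}

\begin{prop}
\label{proppsi}
For every factorization $\delta$ and all homotopies $\lambda_j$ for the $q_j$,
$$
\Psi\big(\ch_k^Y(E,\delta_0)\big)\doteq\left\{\frac{\str(\lambda_1\cdots\lambda_{2k})}{q_1\cdots q_{2k}}\right\}.
$$
\end{prop}

\begin{proof}
Let $\mathcal N:=\mathcal End(E)\otimes\cT_\circ^0$, graded by the charge, with differential $[\delta,\cdot\,]$. Left multiplication by $\lambda_j/q_j$ contracts it over $U_j$. Take $\Theta$ as in Remark \ref{rmkw}. By \eqref{eqbianchi2}, every local section $\phi$ of $\mathcal N$ satisfies
$$
(\bar\partial-dF\wedge)\str(\phi\,e^\Theta)=\str([\delta,\phi]\,e^\Theta).
$$
Let $\chi(\phi)$ be the component of $\str(\phi\,e^\Theta)$ in the direct summand $\cK_k^\circ\otimes\cA^{0,\bullet}$. Then $\chi$ is a morphism of complexes of degree $2k$, and $\chi(1)=\ch_k(\nabla,\delta)$.

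Apply $\chi$ to the primitive of $1$ given by Lemma \ref{lemcech}. We get a primitive of $\ch_k(\nabla,\delta)$. Every term of $\Theta$ has positive holomorphic degree, so the component of $\chi(\phi)$ in $L^{-k}\otimes\cA^{0,\bullet}$ is the part of weight $-k$ of $\str\phi$. The product $\phi=\lambda_{j_0}\cdots\lambda_{j_l}/q_{j_0}\cdots q_{j_l}$ has charge $-(l+1)$. Hence this part vanishes unless $l+1=2k$, and then it is all of $\str\phi$. We conclude by Remark \ref{rmkw}.
\end{proof}

\section{Jacobian rings and the Cayley trick}
\label{sec7}

In this section we keep the hypotheses of Theorem \ref{mainthm}. Let $\mathcal E=\bigoplus\O(\beta_j)$, let $\pi:\tP=\P(\mathcal E)\to\P_\Sigma$ be the projection, and let $Y=\{F=0\}\subseteq\tP$. The class $\beta$ of the tautological quotient of $\pi^*\mathcal E$ is $\Q$-ample. The hypersurface $Y$ is quasi-smooth, since $dF=0$ forces $f_1=\cdots=f_s=0$ and $\sum y_jdf_j=0$, hence $y=0$. We apply \S\ref{sec6} with $\cP=\tP$ and $L=\O(\beta)$.

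Write $\tP=[\widetilde U/\widetilde G]$ and let $G_0\subseteq\widetilde G$ be the kernel of the character $\beta$. Then $T^\circ=[\widetilde U/G_0]$. The forms of weight $j$ on $T^\circ$ are the forms of degree $j\beta$ on $\widetilde U$ killed by contraction with $\mathrm{Lie}(G_0)$. For $\eta=P\Omega$ we have $\widehat\eta=P\tO$. Put
$$
\widetilde\omega_P:=\res\Big(\frac{P\Omega}{F^k}\Big)^{k-1,k-1}\in H^{k-1,k-1}(Y).
$$
For Cartier degrees, Proposition \ref{propBC} (a) is due to Batyrev and Cox \cite[Theorem 10.13]{BC}, and the Cayley isomorphism of Proposition \ref{propcayley} is in \cite{Mav} and \cite[\S5]{V24}.

\begin{prop}
\label{propBC}
\begin{itemize}
\item[(a)] The map $P\mapsto\widetilde\omega_P$ is an isomorphism $R(F)^{k\beta-\beta_0}\simeq H^{k-1,k-1}(Y)_\prim$.
\item[(b)] The kernel of $\Psi$ is the image of $H^{2k-2}(\tP)$.
\item[(c)] For a frame $v_1,\ldots,v_{2k}$ and $q_j=v_j(F)$ we have
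$$
\Psi(\widetilde\omega_P)\doteq\left\{\frac{P\cdot\tO(v_1,\ldots,v_{2k})}{q_1\cdots q_{2k}}\right\}.
$$
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $\cK^+\subseteq\cK_k$ be the subcomplex of positive weight. The quotient is $\Omega^k_{\tP}[-k]$, and the projection induces the Gysin map. Since $H^{k-1}(\Omega_{\tP}^k)=0$, we get $\Hip^{2k}(\cK^+)=H^{k-1,k-1}(Y)_\prim$. For $j>0$ the sheaf $\cT^a(j)$ is an extension of $\Omega^{a-1}(j\beta)$ by $\Omega^a(j\beta)$, so it is acyclic by Lemma \ref{lemvanish}. As $k\ge2$, it follows that
$$
\Hip^{2k}(\cK^+)=\tS^{k\beta-\beta_0}\cdot\tO\ \big/\ dF\wedge\Gamma\big(\cT^{2k-1}(k-1)\big).
$$
For $\gamma=(k-1)\beta-\beta_0$, the map $v\mapsto\iota_v\tO$ gives the Euler sequence
$$
0\to\mathrm{Lie}(G_0)\otimes\O(\gamma)\to\bigoplus_i\O(\gamma+D_i)\frac\partial{\partial x_i}\to\cT^{2k-1}(k-1)\to0.
$$
Since $\O(\gamma)=\Omega^{2k-1}((k-1)\beta)$ has no $H^1$, every section of $\cT^{2k-1}(k-1)$ is $\iota_v\tO$ for a polynomial field $v$. Finally $dF\wedge\iota_v\tO=v(F)\tO$, so the quotient is $R(F)^{k\beta-\beta_0}$. Now use Proposition \ref{propdwork} (c).

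(b) By Proposition \ref{propdual}, Serre duality and (a), the kernel of $\Psi$ is the orthogonal complement of $H^{k-1,k-1}(Y)_\prim$. The Gysin map is the transpose of the restriction, so this complement is the image of $H^{2k-2}(\tP)$.

(c) The field $v_j/q_j$ has degree $-\beta$. It therefore descends to a field of weight $-1$ on $T^\circ$ over $U_j$, on which $dF$ takes the value $1$. Thus $-\iota_{v_j/q_j}$ contracts $\cK_k^\circ$ over $U_j$. Apply Lemma \ref{lemcech} to $c=P\tO$. Only the term with $2k$ contractions has a component in $L^{-k}$.
\end{proof}

\begin{prop}
\label{propcayley}
Let $\Phi:H^n(X)\to H^{2k-2}(Y)$ be the pull-back to $\pi^{-1}X$ followed by the Gysin map. Then $\Phi[Z]=[\pi^{-1}Z]$, the map $\Phi$ is an isomorphism on primitive parts, and it sends the image of $H^n(\P_\Sigma)$ into the image of $H^{2k-2}(\tP)$. Moreover, multiplication by $\beta_1\cdots\beta_s$ is an isomorphism $H^n(\P_\Sigma,\Q)\to H^{2k}(\P_\Sigma,\Q)$.
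\end{prop}

\begin{proof}
The first claim is clear. Under the Thom isomorphisms, $\Phi$ is the pull-back $H^{2k}_X(\P_\Sigma)\to H_Y^{2k}(\tP)$. The two toric varieties have no odd cohomology, so the primitive parts are $H^{2k-1}(\P_\Sigma\setminus X)$ and $H^{2k-1}(\tP\setminus Y)$. The pull-back identifies them, because $\tP\setminus Y\to\P_\Sigma\setminus X$ is a bundle of affine spaces.

On $Y$ the tuple $(f_1,\ldots,f_s)$ is a section of the kernel of $\pi^*\mathcal E\to\O(\beta)$. This kernel has rank $s-1$, and the zero scheme $\pi^{-1}X$ has codimension $s-1$ in $Y$. So $[\pi^{-1}X]$ is the restriction of a class of $\tP$, and the same holds for $\Phi(\alpha|_X)=\pi^*\alpha\cdot[\pi^{-1}X]$.

By the Hard Lefschetz theorem on $\tP$, the ring $H^\bullet(\tP)/\langle\beta\rangle=H^\bullet(\P_\Sigma)/\langle\beta_1\cdots\beta_s\rangle$ vanishes in degree $2k$. Thus the last map is surjective. It is bijective by Poincar\'e duality, since $n+2k=2m$.
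\end{proof}

We define $\omega_P\in H^{\frac n2,\frac n2}(X)_\prim$ by the condition $\Phi(\omega_P)=\widetilde\omega_P$.

\begin{lemma}
\label{lemframe}
Frames exist. If $q_j=v_j(F)$ for a frame and $Q\in\tS$ has degree $\sum\deg q_j-k\beta$, then $\{Q/q_1\cdots q_{2k}\}=0$ in $H^{2k-1}(\O(-k\beta))$ if and only if $Q\in\langle q_1,\ldots,q_{2k}\rangle$.
\end{lemma}

\begin{proof}
The ideal $J(F)$ has no zeros in $\tP$. So the linear system $J(F)^{e\beta}$ has no base points when $e$ is large and divisible. Then $2k$ general members have no common zero, and each is of the form $v(F)$ with $v$ of degree $(e-1)\beta$.

For the second claim, consider the exact Koszul complex
$$
0\to\O(-k\beta)\to\bigoplus_j\O(\deg q_j-k\beta)\to\cdots\to\O\Big(\sum_j\deg q_j-k\beta\Big)\to0.
$$
Up to sign, the \v Cech class is the image of $Q$ under the composition of the $2k-1$ connecting maps. The kernel of the first one consists of the elements of the ideal. All the degrees that occur are rational multiples of $\beta$, so by Lemma \ref{lemvanish} no term has cohomology in degrees $1,\ldots,2k-2$. Hence the other connecting maps are injective.
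\end{proof}

\section{Proof of the main theorems}
\label{sec8}

We first evaluate the constants on one example.

\begin{lemma}
\label{lemquadric}
Let $F=x_1x_2+\cdots+x_{2k-1}x_{2k}$ and $Z=\{x_1=x_3=\cdots=x_{2k-1}=0\}\subseteq\P^{2k-1}$. Then
$$
\int_Z\res\frac\Omega{F^k}=-\frac{(2\pi i)^{k-1}}{(k-1)!},\qquad
[Z]_\prim=\frac{(-1)^k(k-1)!}{2\,(2\pi i)^{k-1}}\,\res\frac\Omega{F^k}.
$$
\end{lemma}

\begin{proof}
On the unit sphere of $\C^k$ consider $\varphi_\epsilon(w)=[\epsilon\bar w_1:w_1:\cdots:\epsilon\bar w_k:w_k]$. For $\epsilon>0$ these maps avoid $Y$. For small $\epsilon$ the image is the tube over $Z$ around $Y$, whose fibre over $[w]$ is obtained by replacing $\epsilon$ with $\epsilon e^{i\theta}$. Replacing $w$ with $e^{i\theta}w$ amounts to replacing $\epsilon$ with $\epsilon e^{-2i\theta}$. So $\varphi_\epsilon$ has degree $-2$ onto the tube. By Stokes' theorem
$$
-2\cdot2\pi i\int_Z\res\frac\Omega{F^k}=\int_{|w|=1}\varphi_1^*\frac\Omega{F^k}
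=2k\int_{|w|\le1}\bigwedge_j(d\bar w_j\wedge dw_j)=\frac{2\,(2\pi i)^k}{(k-1)!}.
$$
The primitive cohomology of the quadric is spanned by $[Z]_\prim=\frac12([Z]-[Z'])$, where $Z'$ belongs to the other ruling. The second formula follows from the first and from $Z\cdot(Z-Z')=(-1)^{k-1}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}.}
By (L2) we have $\ch_k^Y(E,\delta_0)=[Z]$. Propositions \ref{propdual} and \ref{proppsi} then give the formula, up to a constant depending only on $k$. In the example of Lemma \ref{lemquadric} take the Koszul factorization, $q_j=\partial F/\partial x_j$ and $\lambda_j=\partial\delta/\partial x_j$. The supertrace is $1$ by Remark \ref{rmkKoszul}. The residue is $(-1)^k$, because $(q_1,q_2,\ldots)=(x_2,x_1,\ldots)$. So the constant is $(-2\pi i)^{k-1}/(k-1)!$.
\hfill$\blacksquare$

\bigskip

\noindent\textbf{Proof of Theorem \ref{mainthm}.}
By (L2), the class of $Z$ in $\P_\Sigma$ is $\ch_k(E)=\frac1{k!}\sum(-1)^{|\nu|}\gamma_\nu^k$. By Proposition \ref{propcayley} the class $\alpha$ exists and is unique, and $[Z]-\alpha|_X$ is primitive. By Proposition \ref{propBC} (a), it equals $\omega_{P_Z}$ for a unique $P_Z\in R(F)^{k\beta-\beta_0}$. Applying $\Phi$, we see that $[\pi^{-1}Z]-\widetilde\omega_{P_Z}$ comes from $\tP$. By the Hard Lefschetz theorem, no non-zero primitive class of $Y$ comes from $\tP$. Hence Proposition \ref{propBC} (b) gives
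$$
P=P_Z\ \text{ in }R(F)\quad\Longleftrightarrow\quad\Psi(\widetilde\omega_P)=\Psi[\pi^{-1}Z].
$$
Since $\pi$ is flat, $\delta$ is also a factorization of $F\in H^0(\tP,\O(\beta))$ resolving $\pi^{-1}Z$. Applying $v_j$ to $\delta^2=F$ shows that $v_j(\delta)$ is a homotopy for $q_j=v_j(F)$. By Propositions \ref{proppsi} and \ref{propBC} (c) and by Lemma \ref{lemframe}, the right-hand condition is equivalent to
$$
\tO(v_1,\ldots,v_{2k})\cdot P\equiv C_k\cdot\str\big(v_1(\delta)\cdots v_{2k}(\delta)\big)\pmod{q_1,\ldots,q_{2k}},
$$
with $C_k$ depending only on $k$. In the example of Lemma \ref{lemquadric}, with $v_j=\partial/\partial x_j$, we have $\tO(v_1,\ldots,v_{2k})=2$ and the supertrace is $1$. Therefore $C_k=(-1)^k(k-1)!/(2\pi i)^{k-1}$.
\hfill$\blacksquare$

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm3}.}
By Propositions \ref{propmodel} and \ref{propdwork} (a), we have $H^l(B,D)=\Hip^l(\cT)=H_{2m-l}(X)$. By Proposition \ref{propmodel} (b), Theorem \ref{thmchern} and (L2), the class of $\ch_k(\delta)$ is $(2\pi i)^k[Z]$. This proves (a).

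For (b), note that $(B_k,d''-d'F\wedge)$ is the complex of sections of the $k$-th graded piece of $\cB$. So it computes $\Hip^l(\cK_k)=H^{k-s,l-k-s}(X)$. In each cohomological degree of $B_k$ the $y$-degree is bounded, and $A$ is finite dimensional in each $y$-degree. The count of Remark \ref{rmkw}, with the $t_i$ in the role of $(1,1)$-forms, shows that $\ch_k(\delta)\in B_k$. By Proposition \ref{propdwork} (b), its class there is the Hodge component of type $(k-s,k-s)$ of $(2\pi i)^k[Z]$, which is $(2\pi i)^k[Z]$ itself.
\hfill$\blacksquare$

\bigskip

We finish with the special cases announced in \S\ref{intro}.

\begin{cor}
\label{corcases}
In the context of Theorem \ref{mainthm}, let $C_k=(-1)^k(k-1)!/(2\pi i)^{k-1}$ and $\partial_i=\partial/\partial x_i$.
\begin{itemize}
\item[(a)] Suppose that $J_0(F):=\langle x_i\partial_iF\rangle$ has no zeros in $\tP$, which is how non-degeneracy enters in \cite{V24}. If $I=(i_1,\ldots,i_{2k})$ satisfies $\det(\widetilde\rho_I)\ne0$, then $P_Z$ is characterized by
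$$
\Big(\prod_ix_i\Big)P_Z\equiv\frac{C_k}{\det(\widetilde\rho_I)}\,x_{i_1}\cdots x_{i_{2k}}\str(\partial_{i_1}\delta\cdots\partial_{i_{2k}}\delta)\pmod{J_0(F)}.
$$
\item[(b)] If $X$ is a quasi-smooth hypersurface of any degree $d$ in a well-formed weighted projective space, and $\Omega$ is the Euler contraction of $dx_1\wedge\cdots\wedge dx_{2k}$, then $P_Z=\frac{C_k}d\str(\partial_1\delta\cdots\partial_{2k}\delta)$.
\item[(c)] If $Z=\{g_1=\cdots=g_k=0\}$, with $g_i$ of arbitrary degrees, and $F=\sum g_ih_i$, then the supertrace in \eqref{eqmain} may be taken to be $\det\big(v_j(g_1),v_j(h_1),\ldots,v_j(g_k),v_j(h_k)\big)_{j}$.
\end{itemize}
\end{cor}

\begin{proof}
(a) The fields $v_j=x_{i_j}\partial_{i_j}$ and $\mathrm{Lie}(G_0)$ together span all the $x_i\partial_i$, and $\mathrm{Lie}(G_0)$ kills $F$. So the $v_j(F)$ generate $J_0(F)$ and the $v_j$ form a frame, with $\tO(v_1,\ldots,v_{2k})=\det(\widetilde\rho_I)\prod_ix_i$. (b) The $\partial_j$ form a frame and $\tO=d\cdot dx_1\wedge\cdots\wedge dx_{2k}$. (c) This is Remark \ref{rmkKoszul}.
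\end{proof}

\begin{rmk}
In \cite[Theorem 1.1]{V24}, $P_Z$ is a constant times the $I$-th Jacobian minor of $(g_1,h_1,\ldots,g_k,h_k)$ divided by $\widehat{x_I}$. Up to normalization, this is the combination of (a) and (c) with the monomials cancelled. For degenerate $X$ that quotient does not give the class. In $(\P^1)^3$ consider
$$
F=u_0w_0z_0+u_1w_1z_1,\qquad(g_1,h_1,g_2,h_2)=(u_0,\,w_0z_0,\,w_1,\,u_1z_1).
$$
The surface $X$ is smooth. The sets $I=(u_0,w_0,w_1,z_1)$ and $I=(u_0,u_1,w_0,z_0)$ both have $\det(\widetilde\rho_I)=\pm1$, but the quotients are $1$ and $0$.

To apply Theorem \ref{mainthm}, take the frame
$$
u_0\partial_{u_0},\qquad u_1\partial_{u_0}+w_1\partial_{w_0}+z_1\partial_{z_0},\qquad
u_0\partial_{u_1}+w_0\partial_{w_1}+z_0\partial_{z_1},\qquad u_1\partial_{u_1}.
$$
In the chart $u_0=w_0=z_0=1$, with $\Omega=du\wedge dw\wedge dz$, the $q_j$ are $1$, $u+w+z$, $uw+uz+wz$ and $uwz$. We find $\tO(v_1,\ldots,v_4)=u(z^2-w^2)$, and the determinant in (c) is $uz(w+z)$. Since
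$$
2uz(w+z)-u(z^2-w^2)=u(w+z)q_2-uq_3+q_4,
$$
we get $P_Z=C_2/2=1/(4\pi i)$.
\end{rmk}

\begin{rmk}
If $\delta$ resolves an arbitrary coherent sheaf $\mathcal G$ on $X$, the proof of Theorem \ref{mainthm} shows that \eqref{eqmain} computes the primitive part of $\ch_k^X(E,\delta_0)$. By (L3), and since $H^l(X)$ comes from $\P_\Sigma$ for $l<n$, this is the primitive part of $\ch_{n/2}(\mathcal G)$. So Corollary \ref{corcases} (b) for the ordinary projective space is, up to normalization, the main theorem of \cite{FK}.
\end{rmk}

\begin{rmk}
Let $X$ be the even-dimensional zero locus of a transversal section of any vector bundle $\mathcal E$ on any projective orbifold, for instance a Grassmannian. The Cayley hypersurface $Y\subseteq\P(\mathcal E)$ is smooth, so Theorem \ref{thm2} applies to $\pi^{-1}Z$. If the sheaves $\Omega^l\otimes L^j$ of $\P(\mathcal E)$ have no higher cohomology for $j>0$, the first step in the proof of Proposition \ref{propBC} (a) shows that the residues span $H^{k-1,k-1}(Y)_\prim$, as in \cite{Gre}. In that case Theorem \ref{thm2} gives all the primitive periods of $Z$.
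\end{rmk}

\begin{thebibliography}{DMSS}
\small

\bibitem[AS]{AS} A. Adolphson, S. Sperber, Dwork cohomology, de Rham cohomology, and hypergeometric functions, \emph{Amer. J. Math.} 122 (2000).

\bibitem[AH]{AH} M. F. Atiyah, F. Hirzebruch, The Riemann--Roch theorem for analytic embeddings, \emph{Topology} 1 (1962).

\bibitem[BC]{BC} V. Batyrev, D. Cox, On the Hodge structure of projective hypersurfaces in toric varieties, \emph{Duke Math. J.} 75 (1994).

\bibitem[BFM]{BFM} P. Baum, W. Fulton, R. MacPherson, Riemann--Roch for singular varieties, \emph{Publ. Math. IH\'ES} 45 (1975).

\bibitem[BM]{BM} L. Borisov, A. Mavlyutov, String cohomology of Calabi--Yau hypersurfaces via mirror symmetry, \emph{Adv. Math.} 180 (2003).

\bibitem[BW]{BW} M. Brown, M. Walker, A Chern--Weil formula for the Chern character of a perfect curved module, arXiv:1806.08484.

\bibitem[CG]{CG} J. Carlson, P. Griffiths, Infinitesimal variations of Hodge structure and the global Torelli problem, \emph{Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers}, 1980.

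\bibitem[CKK]{CKK} K. Chung, B. Kim, T. Kim, A chain-level HKR-type map and a Chern character formula, arXiv:2109.14372.

\bibitem[Cox]{Cox} D. Cox, Toric residues, \emph{Ark. Mat.} 34 (1996).

\bibitem[CLS]{CLS} D. Cox, J. Little, H. Schenck, \emph{Toric varieties}, AMS, 2011.

\bibitem[DMSS]{DMSS} A. Dimca, F. Maaref, C. Sabbah, M. Saito, Dwork cohomology and algebraic $\mathcal D$-modules, \emph{Math. Ann.} 318 (2000).

\bibitem[EG]{EG} D. Edidin, W. Graham, Equivariant intersection theory, \emph{Invent. Math.} 131 (1998).

\bibitem[Ei]{Ei} D. Eisenbud, Homological algebra on a complete intersection, with an application to group representations, \emph{Trans. Amer. Math. Soc.} 260 (1980).

\bibitem[FK]{FK} D. Favero, T. L. Kelly, The Chern character of a coherent sheaf on a smooth projective hypersurface, arXiv:2609.12759.

\bibitem[Gre]{Gre} M. Green, The period map for hypersurface sections of high degree of an arbitrary variety, \emph{Compositio Math.} 55 (1985).

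\bibitem[Gro]{Gro} A. Grothendieck, On the de Rham cohomology of algebraic varieties, \emph{Publ. Math. IH\'ES} 29 (1966).

\bibitem[Iv]{Iv} B. Iversen, Local Chern classes, \emph{Ann. Sci. \'Ecole Norm. Sup.} 9 (1976).

\bibitem[KL]{KL} A. Kapustin, Y. Li, Topological correlators in Landau--Ginzburg models with boundaries, \emph{Adv. Theor. Math. Phys.} 7 (2003).

\bibitem[Mal]{Mal} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

\bibitem[Mav]{Mav} A. Mavlyutov, Cohomology of complete intersections in toric varieties, \emph{Pacific J. Math.} 191 (1999).

\bibitem[MV]{MV} H. Movasati, R. Villaflor Loyola, Periods of linear algebraic cycles, \emph{Pure Appl. Math. Q.} 14 (2018).

\bibitem[Mu]{Mu} D. Murfet, Residues and duality for singularity categories of isolated Gorenstein singularities, \emph{Compositio Math.} 149 (2013).

\bibitem[PV]{PV} A. Polishchuk, A. Vaintrob, Chern characters and Hirzebruch--Riemann--Roch formula for matrix factorizations, \emph{Duke Math. J.} 161 (2012).

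\bibitem[Qu]{Qu} D. Quillen, Superconnections and the Chern character, \emph{Topology} 24 (1985).

\bibitem[Sh]{Sh} M. Shoemaker, A topological Chern character for matrix factorizations, arXiv:2607.21788.

\bibitem[Su]{Su} T. Suwa, Characteristic classes of coherent sheaves on singular varieties, \emph{Adv. Stud. Pure Math.} 29 (2000).

\bibitem[V22]{V22} R. Villaflor Loyola, Periods of complete intersection algebraic cycles, arXiv:1812.03964.

\bibitem[V24]{V24} R. Villaflor Loyola, Toric differential forms and periods of complete intersections, arXiv:2306.12931.

\end{thebibliography}

\end{document}
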